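\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[The strong interchange of integrals]{Bessel functions on $GL(n)$: the strong interchange of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$, we determine which relevant Weyl elements of $GL(n,\R)$ satisfy the explicit form of Buttcane's Strong Interchange of Integrals Conjecture at a generic argument. The criterion is a set of linear inequalities in the block sizes. When it holds, as it does for every long element, the conjectured bound is true outside a proper algebraic subset, which is empty for $n\le4$ and for elements with at most three blocks. When it fails, the bound is false at every argument. In particular, the conjecture is false for $w_{2,2}$, the case left open on $GL(4)$.
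\end{abstract}

\maketitle

\section{Introduction}

The geometric side of the $GL(n)$ Kuznetsov formula has one integral transform for each relevant Weyl element, and the kernels of these transforms are the $GL(n)$ Bessel functions. Buttcane \cite{I} set out a program for constructing them. Its first step is an interchange of integrals. His Strong Interchange of Integrals Conjecture predicts that, in explicit coordinates, the dyadic pieces of the resulting integral decay faster than any power.

In \cite[Theorem 7]{II} he proved this for $w_{n-1,1}$ and, using computer algebra, for $w_{1,2,1}$, $w_{2,1,1}$ and $w_{1,1,1,1}$. For $w_{2,2}$ he found a region where the oscillation seems to run out, but did not disprove the conjecture. He expected further failures for $n\ge5$ \cite[Sect.~4]{I}. Kim \cite{Kim2} has since treated the related direct and Mellin--Barnes integrals in all ranks, and identified them with the kernels whenever the latter have the conjectured Whittaker integral representation. He records the strong conjecture for $w_{2,2}$ as unresolved.

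Here we treat all relevant Weyl elements in all ranks. The computer search through cases is replaced by the study of one matrix, which encodes every derivative of the phase.

\subsection{The Kuznetsov formula}
We use the notation of \cite{II}. Thus $U$ and $Y$ are the upper unipotent and diagonal subgroups of $GL(n,\R)/\R^+$, and the coordinates $y_i$ of $y\in Y$ are the ratios of consecutive entries. We write $\psi_I(u)=e(\sum u_{i,i+1})$, and $W_\sigma(g,\mu,\delta)$ is the Jacquet--Whittaker function. The relevant element $w=w_{r_1,\dots,r_\ell}$, with $\ell\ge2$, has identity blocks of sizes $r_1,\dots,r_\ell$ from upper right to lower left. The long element is $w_l$. Put $\overline U_w=U\cap w^{-1}U^Tw$, and let $Y_w$ consist of the $y$ with $y_i=1$ unless $i$ is one of the sums $r_1+\dots+r_k$.

Formally interchanging the spectral and unipotent integrals in the Kuznetsov formula defines the Bessel function by
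\[ K_w(y,\mu,\delta)W_\sigma(t,\mu,\delta)=\int_{\overline U_w}W_\sigma(ywXt,\mu,\delta)\overline{\psi_I(X)}\,dX,\qquad y\in Y_w,\ t\in Y. \]
This does not converge absolutely. One conjugates $X$ by $t$, introduces the hyperspherical coordinates $x=(x_p)$ of Section \ref{s:not}, and applies a dyadic partition of unity. For a tuple $C=(C_p)$ of nonnegative powers of $2$, the dyadic box is given by $|x_p|\le4$ if $C_p=1$ and $C_p\le|x_p|\le4C_p$ otherwise. Put $|C|=\max C_p$. For smooth $h$ supported on the box, put $\|h\|_{C,N}=\max_{|\alpha|\le N}\sup|C^\alpha\partial^\alpha h|$ and
\[ \cK(h;y,t,\mu)=\int_{\overline U_w}W_\sigma(ywtX,\mu,\delta)\overline{\psi_I(tXt^{-1})}\,h(x)\,dX. \]
Following \cite[Sect.~7.2]{II}, we say that the \emph{strong bound} holds on an open subset of $Y_w$ if, for $(y,t)$ in any compact set, $\operatorname{Re}\mu$ bounded and any $A>0$, there is $N$ with
\begin{equation}\label{e:strong}
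\cK(h;y,t,\mu)\ll(1+\|\mu\|)^N\|h\|_{C,N}\,|C|^{-A}.
\end{equation}

\subsection{Results}
The deciding condition is
\begin{equation}\label{e:A}\tag{A}
r_1+\dots+r_{k-1}\le 1+r_{k+1}+\dots+r_\ell\qquad\text{whenever } r_k\ge2.
\end{equation}

\begin{thm}\label{t:good}
Suppose \eqref{e:A} holds.
\begin{enumerate}
\item The strong bound holds outside a proper algebraic subset $\cE_w\subset Y_w$, which depends only on $w$.
\item For every $\omega\in C_c^\infty(Y_w)$, the average $\int\omega(y)\cK(h;y,t,\mu)\,dy$ satisfies \eqref{e:strong}.
\item If $\ell\le3$ or $n\le4$, one may take $\cE_w=\emptyset$.
\end{enumerate}
\end{thm}

The first two parts apply to the long element of every $GL(n)$. The third contains every case of the strong conjecture proved in \cite{II}, and extends them to the families $w_{r,1,1}$, $w_{1,r,1}$ and $w_{2,r,1}$.

\begin{thm}\label{t:bad}
Suppose \eqref{e:A} fails, and let $a-1$ be the number of ones at the end of $(r_1,\dots,r_\ell)$. Take the spherical Whittaker function. For every $y\in Y_w$ and $t\in Y$ there are weights $h_L$, indexed by large powers $L$ of $2$, supported on dyadic boxes with $|C|\asymp L$ and satisfying $\|h_L\|_{C,N}\ll_N1$, such that:
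\begin{enumerate}
\item for every sufficiently large real $\lambda$ there is $\kappa\ne0$ with
\[ \cK(h_L;y,t,\lambda\rho)\sim\kappa\,L^{\lambda(a+1)(n-a-1)-a}, \]
where $\rho$ is the half-sum of the positive roots;
\item for almost every $\mu$ with $\operatorname{Re}\mu=0$, the sequence $\cK(h_L;y,t,\mu)$ does not decay rapidly in $L$.
\end{enumerate}
Given any nonnegative dyadic partition of unity, there is a pair $(y,t)$ for which the $h_L$ can be chosen among its pieces.
\end{thm}

This applies to $w_{r,r'}$ whenever $r,r'\ge2$. For $w_{2,2}$ the factor $L^{-1}$ is the saving found in \cite[Sect.~7.5]{II}, so that saving cannot be improved.

The method also gives the strong form of the Jacquet--Whittaker Direct Continuation Conjecture of \cite{I}, verified for $n=4$ in \cite[Sect.~7.4]{II}. The continuation itself is classical, and Kim \cite{Kim1} obtained it by integration by parts in other coordinates.

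\begin{thm}\label{t:jac}
For $f\in C^\infty(O(n))$ put $f_\mu(uyk)=y^{\rho+\mu}f(k)$, with $y$ positive. For $\operatorname{Re}\mu$ bounded and any $A>0$, there is $N$ with
\[ \int_Uf_\mu(w_lX)\overline{\psi_I(X)}\,h(x)\,dX\ll(1+\|\mu\|)^N\|f\|_{C^N}\|h\|_{C,N}\,|C|^{-A}. \]
\end{thm}

\subsection{Some notation}\label{s:not}
Write $[i,j]=\{i,\dots,j\}$. Cut $[1,n]$ into consecutive \emph{blocks} of sizes $r_\ell,\dots,r_1$, in this order. Then $\overline U_w$ consists of the elements of $U$ whose diagonal blocks are identity matrices. Let $[i^-,i^+]$ be the block containing $i$, and put $\bar i=i^-+i^+-i$. Row $n+1-i$ of $wX$ is row $\bar i$ of $X$.

Let $[a,b]$ be the first block with more than one element, and put $a=b=n$ if there is none. Then \eqref{e:A} says exactly that $n\le a+b$.

Put $\cP=\{(i,j):i^+<j\le n\}$. Put $S(0,j)=[1,j]$, and for $j\ge i^+$ put
\[ S(i,j)=[1,j]\setminus\{\bar1,\dots,\bar i\}=[i^-,\bar i-1]\cup[i^++1,j]. \]
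Let $v_1,\dots,v_n$ be the columns of $V=X^{-1}$. Write $v_S=\bigwedge_{j\in S}v_j$, and let $v^S$ be the component of $v$ orthogonal to all $v_j$ with $j\in S$. For $(i,j)\in\cP$, let $\theta_{ij}\in(0,\pi)$ be the angle between $v_{\bar i}^S$ and $v_j^S$, where $S=S(i,j-1)$. Set
\[ x_{ij}=-\cot\theta_{ij},\qquad c_{ij}=\cos\theta_{ij},\qquad \xi_{ij}=1/\sin\theta_{ij}=(1+x_{ij}^2)^{1/2}. \]
These are hyperspherical coordinates taken row by row from the bottom of $wX$. For every element treated in \cite[Sects.~3.1 and 7.3]{II} they are the coordinates used there. For example, for $w_{2,2}$ our $(x_{13},x_{14},x_{23},x_{24})$ is Buttcane's $(x_3,x_5,x_2,x_4)$.

\subsection{Caveats}
We do not decide whether $\cE_w$ can be taken empty when $n\ge5$ and $\ell\ge4$.

Theorem \ref{t:bad} concerns the conjecture in these coordinates. It contradicts neither the existence of the kernels nor the weak conjecture. The involution $g\mapsto w_l(g^{-1})^Tw_l$ does not preserve the coordinates, and transporting them by it reverses $(r_1,\dots,r_\ell)$ in \eqref{e:A}. This rescues $w_{1,1,2}$, as in \cite{II}, but it does not rescue $w_{r,r'}$ with $r,r'\ge2$.

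\section{Background}

\subsection{Oscillatory integrals}
Our phases can have second derivatives far larger than the square of the gradient, so we use a contour deformation in the manner of Melin and Sj\"ostrand \cite{MS}. Semialgebraic geometry makes it uniform.

\begin{lem}\label{l:osc}
Let $\Omega\subset\R^d$ be a compact box and $\cN$ a semialgebraic complex neighborhood of it. Fix a semialgebraic family of holomorphic functions on $\cN$ that are real at real points. If a member $\phi$ satisfies $\|\nabla\phi\|\ge T\ge1$ on $\cN$, then for smooth $g$ supported in $\Omega$,
\[ \int e(\phi(z))g(z)\,dz\ll_N T^{-N}\|g\|_{C^{2N+1}}, \]
uniformly in the family.
\end{lem}

\begin{proof}
We may assume that $T$ is large. Put $\epsilon=T^{-1/2}$, and fix a compact real box $\Omega'\subset\cN$ containing $\Omega$ in its interior. Let
\begin{align*}
E&=\{z:\dist(z,\Omega')\le\epsilon,\ \operatorname{Im}\phi(z)\ge0\},\\
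E'&=\{z\in E:\operatorname{Im}\phi(z)\ge T^{1/2}\text{ or }\dist(z,\partial\Omega')\le\epsilon\}.
\end{align*}
Follow the gradient of $\operatorname{Im}\phi$ at unit speed for time $\epsilon$. This moves $\Omega'$ inside $E$ into $E'$, and keeps $\partial\Omega'$ in $E'$. Hence $[\Omega']=0$ in $H_d(E,E')$. After a semialgebraic triangulation, $\Omega'=\partial\Gamma+\Gamma'$ with simplicial chains $\Gamma$ in $E$ and $\Gamma'$ in $E'$.

By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, the space of parameters $(\phi,T)$ splits into finitely many pieces, over each of which $(E,E',\Omega')$ is semialgebraically trivial. Choose the chains in one fiber over each piece and transport them. Their multiplicities are then bounded. So are their volumes, since uniformly bounded sets of dimension at most $k$ in a semialgebraic family have bounded $k$-volume \cite[Ch.~5]{YC}.

Put $\tilde g(z+iz')=\sum_{|\alpha|\le2N}\partial^\alpha g(z)(iz')^\alpha/\alpha!$. It vanishes near $\partial\Omega'$, and $\bar\partial\tilde g\ll\epsilon^{2N}\|g\|_{C^{2N+1}}$ on $E$. Apply Stokes' formula for semialgebraic chains \cite{Pa} to $e(\phi)\tilde g\,dz$. On $\Gamma$ we have $|e(\phi)|\le1$. On $\Gamma'$ either $\tilde g=0$ or $|e(\phi)|\le e^{-2\pi\sqrt T}$. The bound follows.
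\end{proof}

\subsection{Valuations}\label{s:val}
Let $\cR$ be a finitely generated domain over $\R$ with fraction field $F$. Its integral closure is the intersection of a family of discrete valuation rings of $F$, and each element of $F$ lies in all but finitely many of them. If a discrete valuation ring contains a field $F_0\supset\R$, its completion has the form $F_1[[\varpi]]$ with $F_1\supset F_0$. For these facts see \cite{Ma}.

\section{Matrix Decompositions}

\subsection{Iwasawa decompositions}
Put $D_{ij}=\|v_{S(i,j)}\|$. The component of $v_j$ orthogonal to $v_1,\dots,v_{j-1}$ has length $1$. As we drop $v_{\bar1},v_{\bar2},\dots$ from this list, the length is multiplied by $\xi_{1j},\xi_{2j},\dots$. Therefore
\begin{equation}\label{e:D}
D_{ij}=\prod_{(i',j')\in\cP,\ i'\le i,\ j'\in S(i,j)}\xi_{i'j'},
\qquad
\xi_{ij}=\frac{D_{i-1,j-1}D_{ij}}{D_{i-1,j}D_{i,j-1}}.
\end{equation}
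Put $H_{ij}=D_{ij}/D_{i-1,j-1}$ and $\beta(j,k\mid S)=\langle v_j^S,v_k^S\rangle/\|v_k^S\|^2$. For $(i,j)\in\cP$ and $S=S(i,j-1)$ we have $H_{ij}=\|v_j^S\|/\|v_{\bar i}^S\|$, so
\begin{equation}\label{e:beta}
\beta(j,\bar i\mid S)=c_{ij}H_{ij},\qquad\beta(\bar i,j\mid S)=c_{ij}/H_{ij}.
\end{equation}

Order $\cP$ lexicographically. Every $V$ is obtained from the identity by a unique sequence of operations $v_j\mapsto v_j-\alpha_pv_{\bar i}$, $p=(i,j)$, performed in this order, and $dX=\prod d\alpha_p$. The operations after $p$ change neither the span of the vectors indexed by $S(i,j-1)$ nor the classes of $v_{\bar i}$ and $v_j$ modulo it. So they do not change $x_p$. Moreover $x_p$ is affine in $\alpha_p$, with slope $\xi_p/H_p$. Hence $x$ is a global coordinate system, the entries of $X$ are rational in the $c_p$ and $\xi_p$, and
\begin{equation}\label{e:jac}
dX=\prod_p\frac{H_p}{\xi_p}\,dx_p=\prod_{i=1}^{n-1}D_{in}\prod_p\frac{dx_p}{\xi_p}.
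\end{equation}
Here $\prod H_p$ telescopes, and the boundary terms cancel because $S(i,i^+)=S(i^--1,\bar i-1)$.

Next, start from the list $v_1,\dots,v_n$ and run through $\cP$ in the same order. At step $p=(i,j)$, exchange the adjacent vectors $v_{\bar i}$ and $v_j$. The vectors in front of them are those indexed by $S(i,j-1)$. The final list $v_{\bar n},\dots,v_{\bar1}$ consists of the columns of $Vw^{-1}$. Let $k_p$ be the Gram--Schmidt frame of the list after step $p$, and let $k_*$ be the final frame. The initial frame is the identity, and step $p$ multiplies the frame on the right by
\[ r_p=\begin{pmatrix}\cos\theta_p&\sin\theta_p\\ \sin\theta_p&-\cos\theta_p\end{pmatrix}, \]
placed in the two exchanged positions. Thus $wX=u\hat yk_*^{-1}$, where $u\in U$ and the diagonal entry of $\hat y$ in position $n+1-i$ is $D_{in}/D_{i-1,n}$.

Put $s_i=(ywtw^{-1})_{n-i}$ and $y^*=ywtw^{-1}\hat y$. The condition $y\in Y_w$ says that
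\begin{equation}\label{e:comp}
s_i=t_{\bar i-1}\qquad(i\ne i^+).
\end{equation}
The integrand of $\cK$ is $e(\phi)W_\sigma(y^*k_*^{-1},\mu,\delta)h(x)$, where
\begin{equation}\label{e:phi}
\phi=\sum_is_iu_{n-i,n-i+1}-\sum_jt_jX_{j,j+1},\qquad
y^*_{n-i}=s_i\frac{D_{i-1,n}D_{i+1,n}}{D_{in}^2}.
\end{equation}

\subsection{The phase}
The next formula is an Iwasawa analogue of the Laurent polynomial phases in \cite{Gi,BCKS,Kim2}. The first two sums run over pairs of adjacent points of $\cP$.

\begin{lem}\label{l:phase}
We have
\begin{align*}
\phi={}&\sum s_ic_{ij}c_{i+1,j}\frac{H_{i+1,j}}{H_{ij}}-\sum t_jc_{ij}c_{i,j+1}\frac{H_{i,j+1}}{H_{ij}}\\
&+\sum_{j=j^+<n}\Bigl(t_jc_{j^-,j+1}H_{j^-,j+1}-s_j\frac{c_{j,(j+1)^+}}{H_{j,(j+1)^+}}\Bigr).
\end{align*}
\end{lem}

\begin{proof}
Project $v_j^S$ onto the plane of $v_k^S,v_m^S$, and then onto $v_k^S$. This gives Cochran's identity for regression coefficients,
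\[ \beta(j,k\mid S\cup\{m\})=\beta(j,k\mid S)-\beta(j,m\mid S\cup\{k\})\,\beta(m,k\mid S). \]
We have $-X_{j,j+1}=\beta(j+1,j\mid[1,j-1])$ and $-u_{n-i,n-i+1}=\beta(\bar i,\overline{i+1}\mid S(i+1,n))$. Remove indices one at a time and use \eqref{e:beta}:
\begin{align*}
-X_{j,j+1}&=\beta(j+1,j\mid[j^-,j-1])-\sum_{i<j^-}c_{ij}c_{i,j+1}\frac{H_{i,j+1}}{H_{ij}},\\
-u_{n-i,n-i+1}&=\beta\bigl(\bar i,\overline{i+1}\mid S(i+1,(i+1)^+)\bigr)-\sum_{j>(i+1)^+}c_{ij}c_{i+1,j}\frac{H_{i+1,j}}{H_{ij}}.
\end{align*}
If $i\ne i^+$ and $j=\bar i-1$, the two remaining $\beta$ terms are equal, and they cancel in $\phi$ by \eqref{e:comp}. Those with $j=j^+$ or $i=i^+$ are evaluated by \eqref{e:beta}.
\end{proof}

\subsection{Derivatives of the phase}
In the work of Givental \cite{Gi} and Rietsch \cite{Ri}, critical points of such phases correspond to Hessenberg matrices, that is, matrices vanishing below the subdiagonal. We attach one to every point, critical or not. Write $\gamma_S=\sum_{j\in S}\gamma_j$, and define $\gamma_1,\dots,\gamma_n$ by
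\[ \gamma_{[1,n]}=0,\qquad\gamma_{S(i,n)}=s_iu_{n-i,n-i+1}. \]
With $v_{n+1}=0$, define a matrix $M$ by
\begin{equation}\label{e:M}
Mv_j=\gamma_jv_j+t_jv_{j+1}+\begin{cases}s_iv_{i^-}&\text{if }j=(i+1)^+\text{ for some }i=i^+,\\0&\text{otherwise.}\end{cases}
\end{equation}
The last term sends the end of each block to the start of the preceding block. Put $M_p=k_p^{-1}Mk_p$ and $M_*=k_*^{-1}Mk_*$.

\begin{lem}\label{l:M}
The matrix $M_*$ is Hessenberg, with zero diagonal and with subdiagonal entries $y_i^*$. If step $p$ exchanges positions $m$ and $m+1$, then
\begin{equation}\label{e:dtheta}
\partial\phi/\partial\theta_p=(M_p)_{m+1,m}-(M_p)_{m,m+1}.
\end{equation}
Moreover, for $i=i^+<n$ and $j<n$,
\begin{gather}
y_{n-i}\frac{\partial\phi}{\partial y_{n-i}}=\gamma_{[i+1,n]},\qquad
t_j\frac{\partial\phi}{\partial t_j}=\gamma_{[1,j]}-t_jX_{j,j+1}=\sum_{m\le j}M_{mm},\label{e:dpar}\\
\phi=\sum_m(m^-+m^+)\gamma_m+\sum_jt_j\frac{\partial\phi}{\partial t_j}.\label{e:euler}
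\end{gather}
\end{lem}

\begin{proof}
In the basis $v_1,\dots,v_n$, the matrix of $M$ is Hessenberg with subdiagonal entries $t_j$. The same is then true of $M$ itself, and conjugation by $X$ gives the last equality in \eqref{e:dpar}. By \eqref{e:comp}, its matrix $M'$ in the basis $v_{\bar n},\dots,v_{\bar1}$ is Hessenberg with $M'_{n-i+1,n-i}=s_i$. Now $M_*=\hat y^{-1}u^{-1}M'u\hat y$, and its first $n-i$ diagonal entries sum to $\gamma_{S(i,n)}-s_iu_{n-i,n-i+1}=0$. This proves the first assertion.

Differentiating $V=k_*\hat y^{-1}u^{-1}w$ gives
\[ dV\,V^{-1}=dk_*\,k_*^{-1}-k_*(\hat y^{-1}d\hat y+\hat y^{-1}u^{-1}du\,\hat y)k_*^{-1}. \]
Multiply by $M$ and take traces:
\[ -\sum t_j\,dX_{j,j+1}=\tr(M\,dk_*\,k_*^{-1})-\sum s_i\,du_{n-i,n-i+1}. \]
So $\partial\phi/\partial\theta_p=\tr(M_pr_p^{-1}\partial r_p/\partial\theta_p)$, which is \eqref{e:dtheta}.

If $t$ has diagonal entries $T_m$, then $s_i=y_{n-i}T_{\overline{i+1}}/T_{\bar i}$. Hence $T_m\partial/\partial T_m$ takes the first sum in \eqref{e:phi} to $\gamma_m$, and the rest of \eqref{e:dpar} follows. Finally $\sum_i\gamma_{S(i,n)}=\sum_m(\bar m-1)\gamma_m$ and $\sum_j\gamma_{[1,j]}=\sum_m(n-m)\gamma_m$, which gives \eqref{e:euler}.
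\end{proof}

\section{Stationary Points at Infinity}

Put $\tau_p=\tan(\theta_p/2)$ and
\[ \partial_p=\xi_p\frac{\partial}{\partial x_p}=\sin\theta_p\frac{\partial}{\partial\theta_p}=\tau_p\frac{\partial}{\partial\tau_p}. \]
All the matrices above have entries in the rational function field $F=\R(\tau,y,t)$. Let $\cR\subset F$ be the algebra generated by the functions
\[ \cos\theta_p,\quad\sin\theta_p,\quad y_i^{\pm1},\quad t_j^{\pm1},\quad y_i^*,\quad\partial_p\phi. \]
We want to bound the $\xi_p$ in terms of these generators.

Throughout this section, $\cO\supset\cR$ is a discrete valuation ring of $F$. We write $|\cdot|$ for its absolute value and $\|\cdot\|$ for the maximum norm on $F^n$ and its exterior powers. ``Integral'' means of norm at most $1$. Note that $|\xi_p|\ge1$, so $|D_{ij}|\ge1$. We let $M$ act on exterior powers as a derivation.

\subsection{Bounds for $M$}
\begin{lem}\label{l:bdd}
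For every $S=S(i,j)$ we have $\|Mv_S\|\le\|v_S\|=|D_{ij}|$. For every $j<n$, the element $t_j\partial\phi/\partial t_j=\gamma_{[1,j]}-t_jX_{j,j+1}$ is integral.
\end{lem}

\begin{proof}
We claim that $M$ and all the $M_p$ have integral entries on and below the diagonal. This holds for $M_*$ by Lemma \ref{l:M}. Suppose it holds for $M_p$. By \eqref{e:dtheta}, $\sin\theta_p\,(M_p)_{m,m+1}$ is integral. The preceding matrix is $r_pM_pr_p$. The only entry above the diagonal of $M_p$ that contributes to its lower triangle is $(M_p)_{m,m+1}$, and it does so with coefficient $\pm\sin\theta_p\cos\theta_p$ or $\sin^2\theta_p$. The claim follows by descending induction.

Each $v_{S(i,j)}$ is $\pm D_{ij}$ times the wedge of the first columns of one of the frames, and the frames lie in $GL_n(\cO)$. This gives the first assertion. The second follows from \eqref{e:dpar}.
\end{proof}

\begin{lem}\label{l:rigid}
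Suppose \eqref{e:A} holds and $\gamma_B$ is integral for every block $B$. Then every $\xi_p$ is integral.
\end{lem}

\begin{proof}
Since the $y_i^*$ are integral, \eqref{e:phi} gives $|D_{i-1,n}D_{i+1,n}|\le|D_{in}|^2$. So if one $D_{in}$ with $0<i<n$ is a unit, then all are, and so are all the $\xi_p$ by \eqref{e:D}. It therefore suffices to show that one such $v_{S(i,n)}$ is integral.

If $j\ne j^+$, then $X_{j,j+1}=0$, so $\gamma_{[1,j]}$ is integral by Lemma \ref{l:bdd}. Hence every $\gamma_j$ is integral. So Lemma \ref{l:bdd} also bounds $M^\flat v_S$, where $M^\flat$ is defined by omitting $\gamma_jv_j$ from \eqref{e:M}. We apply it to the intervals $[m,j]=S(m-1,j)$ with $m\le a$.

The vector $v_1$ is integral. For $j<a$ we have $M^\flat v_j=t_jv_{j+1}+s_{j-1}v_{j-1}$, where $v_0=0$. So $v_1,\dots,v_a$ are integral. For $a\le j<b$ we have $M^\flat v_{[a,j]}=t_jv_{[a,j-1]}\wedge v_{j+1}$. Since $V$ has identity diagonal blocks, the nonzero coordinates of $v_{j+1}$ occur, up to sign, among those of this wedge. So $v_1,\dots,v_b$ are integral, and we are done if $b=n$. Otherwise
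\[ M^\flat v_{[a,b]}=v_{[a,b-1]}\wedge(t_bv_{b+1}+s_{a-1}v_{a-1}) \]
shows that $v_{[a,b-1]}\wedge v_{b+1}=v_{S(a,b+1)}$ is integral, and we are done if $n=b+1$.

Now let $n\ge b+2$, so that $a\ge2$. We use the following observation, for $m\le a$:
\begin{equation}\label{e:obs}
v_{[m,j]}\text{ and }v_{[m,j-1]}\wedge v_{j+1}\text{ integral}\ \Longrightarrow\ v_{[m,j+1]}\text{ integral}.
\end{equation}
Indeed, $\|v_{[m,j-1]}\|=\|v_{[m,j]}\|=1$ by \eqref{e:D}, so $v_{[m,j]}=v_{[m,j-1]}\wedge v'$ with $v'$ integral.

The wedge $v_{[a,b+1]}$ is integral, and
\[ M^\flat v_{[a,b+1]}=t_{b+1}v_{[a,b]}\wedge v_{b+2}+s_{a-1}v_{[a,b-1]}\wedge v_{a-1}\wedge v_{b+1}. \]
The last term is integral, so $v_{[a,b+2]}$ is integral by \eqref{e:obs}.

Finally, suppose $v_{[m,j]}$ is integral, with $2\le m\le a$ and $b<j<n$. Then $v_{[m-1,j]}$ is integral, and so is
\[ v_{m-1}\wedge M^\flat v_{[m,j]}=t_jv_{[m-1,j-1]}\wedge v_{j+1}. \]
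Hence $v_{[m-1,j+1]}$ is integral by \eqref{e:obs}. Starting from $[a,b+2]$, we reach $[m,n]=S(m-1,n)$ with $m=a+b+2-n$. By \eqref{e:A}, $m\ge2$, as required.
\end{proof}

\subsection{The block sums}
The first part of the next lemma is a Sard-type statement at infinity, in the spirit of \cite{KOS}.

\begin{lem}\label{l:sard}
Put $P=\max_B|\gamma_B|$. If $\cO\supset\R(y)$, then $P\le1$. In general, if $P>1$, then $|\gamma_B|=P$ for at least three blocks.
\end{lem}

\begin{proof}
Write the completion of $F$ as $F_1((\varpi))$, with $F_1\supset\R$, and with $F_1\supset\R(y)$ in the first case. Let $\partial$ be either $\varpi\,d/d\varpi$ or an $\R$-derivation of $F_1$ applied to coefficients. Then $\partial f/f$ is integral for every $f\ne0$. By the chain rule in $(\tau,y,t)$, \eqref{e:dpar} and Lemma \ref{l:bdd},
\begin{equation}\label{e:chain}
\partial\phi\equiv\sum_{i=i^+<n}\gamma_{[i+1,n]}\frac{\partial y_{n-i}}{y_{n-i}}\pmod{F_1[[\varpi]]}.
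\end{equation}
For $\partial=\varpi\,d/d\varpi$, we have $|\partial\phi|=|\phi|$ whenever $|\phi|>1$.

In the first case this derivation kills $y$, so $\phi$ is integral. Extend $y_{n-i}\partial/\partial y_{n-i}$ from $\R(y)$ to $F_1$ and use \eqref{e:chain} again. This shows that $\gamma_{[i+1,n]}$ is integral.

In the second case $|\partial y_i/y_i|<1$ for $\partial=\varpi\,d/d\varpi$, because $y_i$ is a unit. So $|\phi|<P$, and \eqref{e:euler} gives
\[ \sum_B\gamma_B=0,\qquad\Bigl|\sum_B(\min B+\max B)\gamma_B\Bigr|<P. \]
The integers $\min B+\max B$ are distinct, so at least three terms have size $P$.
\end{proof}

\begin{lem}\label{l:small}
Suppose \eqref{e:A} holds, and $\ell\le3$ or $n\le4$. Then $P\le1$ for every $\cO$.
\end{lem}

\begin{proof}
Suppose $P>1$. Then $\ell\ge3$ by Lemma \ref{l:sard}, so \eqref{e:A} forces the first block to be $\{1\}$. Let $[2,m]$ be the second block. Let $X_j$ denote row $j$ of $X$. Its coordinates are, up to sign, those of $v_{[1,n]\setminus\{j\}}$. Lemma \ref{l:bdd} gives $|X_{j,j+1}|\le P$ for all $j$. If $|\gamma_1|=P$, it also gives $\|v_2\|=|X_{12}|=P$, and from $Mv_{[2,n]}=-\gamma_1v_{[2,n]}\pm s_1v_{[1,n]\setminus\{m\}}$ we get
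\begin{equation}\label{e:rows}
\|X_m\|=P\|X_1\|\ge P^2.
\end{equation}

\emph{The case $\ell=3$.} All three block sums have size $P$, so \eqref{e:rows} holds. Lemma \ref{l:bdd} for the last block gives
\[ P\|v_{[m+1,n]}\|=\|v_2\wedge v_{[m+1,n-1]}\|. \]
If $m=2$, the right side is $|D_{1,n-1}|\le\|X_1\|$, while $\|v_{[3,n]}\|=\|X_1\wedge X_2\|\ge\|X_2\|$. This contradicts \eqref{e:rows}.

If $m>2$, then $n\le m+2$ by \eqref{e:A}, and we show $\|X_m\|\le P$, again contradicting \eqref{e:rows}. For $n=m+1$ this is clear. For $n=m+2$, the display gives $\|v_{n-1}\wedge v_n\|\le\|v_{n-1}\|$, so some $v_n-\alpha v_{n-1}$ is integral. Its coordinate $n-1$ is $-\alpha$, so $|\alpha|\le1$. Its coordinate $m$ then gives $|X_{mn}|=|V_{mn}|\le P$.

\emph{The case $n=\ell=4$.} By Lemma \ref{l:bdd},
\begin{equation}\label{e:three}
\|t_jv_{j+1}+\gamma_jv_j+s_{j-1}v_{j-1}\|\le\|v_j\|.
\end{equation}
Thus $\|v_j\|\le P^{j-1}$, and the second coordinate at $j=3$ gives $|V_{24}|\le P^2$. Since $X_{24}=V_{23}V_{34}-V_{24}$, we have $\|X_2\|\le P^2$.

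If $|\gamma_1|<P$, then $\|v_3\|<P^2$ and $|\gamma_4|=P$. But then \eqref{e:three} at $j=4$ gives $\|v_3\|=P\|v_4\|\ge P|V_{34}|=P^2$. So $|\gamma_1|=P$. Modulo terms of size at most $P$, we have $t_1t_2V_{12}V_{23}\equiv\gamma_1(\gamma_1+\gamma_2)$ and $t_1t_2V_{13}\equiv\gamma_1\gamma_2$. Hence $|X_{13}|=|V_{12}V_{23}-V_{13}|=P^2$. Now \eqref{e:rows} gives $\|X_2\|\ge P^3$, a contradiction.
\end{proof}

\section{Interchange of Integrals}

\subsection{The setup}
Absolute values are archimedean again. Put $z_p=x_p/C_p$. Each component of a dyadic box becomes one of finitely many fixed boxes $\Omega$. Let $\cN$ be the complex $\frac12$-neighborhood of $\Omega$. On $\cN$ the function $\xi_p=(1+C_p^2z_p^2)^{1/2}$ is holomorphic, and $|\xi_p|\asymp C_p$. Consequently, on $\cN$:
\begin{itemize}
\item $\cos\theta_p$ and $\sin\theta_p$ are bounded;
\item each $|y_i^*|$ has constant order of magnitude;
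\item $|\partial\phi/\partial z_p|\asymp|\partial_p\phi|$.
\end{itemize}
By Lemma \ref{l:phase}, the phases form a semialgebraic family with parameters $C,y,t$. On $\Omega$, all $z$-derivatives of $k_*$ and of $\log\xi_p$ are bounded uniformly in $C$.

\subsection{The Jacquet integral}
\begin{proof}[Proof of Theorem \ref{t:jac}]
The phase is \eqref{e:phi} for $w=w_l$, with all $s_i=0$ and $t_j=1$. Then $\gamma_j=y_i^*=0$. Formula \eqref{e:dtheta} and the first assertion of Lemma \ref{l:bdd} hold with the same proofs. They give $\|v_{j+1}\|\le\|v_j\|$ at every $\cO$, so all $v_j$ and all $\xi_p$ are integral there. By Section \ref{s:val}, each $\xi_p$ satisfies a monic equation over the algebra generated by the sines, the cosines and the $\partial_q\phi$. Hence $\|\nabla_z\phi\|\gg|C|^\eta$ on $\cN$ for some $\eta>0$, once $|C|$ is large.

By \eqref{e:jac}, the $C^N$ norm of the amplitude is $\ll|C|^{A_0}(1+\|\mu\|)^N\|f\|_{C^N}\|h\|_{C,N}$, with $A_0$ independent of $N$. Apply Lemma \ref{l:osc}.
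\end{proof}

Summing over a dyadic partition continues the Jacquet functional to all $\mu$. In a vertical strip it is bounded by a fixed power of $1+\|\mu\|$ times a fixed $C^N$ norm of $f$. So the Whittaker functions $W_f(g)$ grow at most like a power of $\|g\|$ that is independent of $f$. Right differentiation only changes $f$, and
\[ 2\pi i\,y_j^*W_f(y^*k)=W_{Zf}(y^*k),\qquad Z=k^{-1}E_{j,j+1}k. \]
It follows that on $\Omega$, for $|\alpha|\le N$,
\begin{equation}\label{e:W}
\partial_z^\alpha W_\sigma(y^*k_*^{-1},\mu,\delta)\ll_N|C|^{A_1}(1+\|\mu\|)^{N'}\bigl(1+\max|y_j^*|\bigr)^{-N},
\end{equation}
where $N'$ depends on $N$ but $A_1$ does not. The same holds if derivatives in $y$ are included.

\subsection{Interchange of integrals under \eqref{e:A}}
\begin{proof}[Proof of Theorem \ref{t:good}]
Among the valuation rings of Section \ref{s:val}, only finitely many omit some $\gamma_B$. By Lemma \ref{l:sard}, each of these has a nonzero element of $\R[y]$ in its maximal ideal. So there is $0\ne f\in\R[y]$ such that every $f\gamma_B$ is integral over $\cR$. Put $\cE_w=\{f=0\}$. By Lemma \ref{l:small}, we may take $f=1$ if $\ell\le3$ or $n\le4$.

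By Lemma \ref{l:rigid}, each $\xi_p$ is integral over $\cR[(\gamma_B)_B]$, and hence over $\cR[1/f]$. Let $(y,t)$ lie in a compact set on which $f\ne0$. The monic equations give $\eta>0$ with
\[ |C|^\eta\ll1+\max|y_i^*|+\|\nabla_z\phi\|\qquad\text{on }\cN. \]
For large $|C|$ there are two possibilities. Either some $|y_i^*|\gg|C|^\eta$ on all of $\Omega$, and \eqref{e:W} gives \eqref{e:strong} directly. Or $\|\nabla_z\phi\|\gg|C|^\eta$ on all of $\cN$, and \eqref{e:strong} follows from Lemma \ref{l:osc}, \eqref{e:jac} and \eqref{e:W}. This proves parts (1) and (3).

For part (2), cover the support of $\omega$ by small boxes and integrate in $(z,y)$ together. By \eqref{e:dpar}, $|\gamma_B|\ll\|\nabla_y\phi\|$. Integrality over $\cR[(\gamma_B)_B]$ therefore gives the same inequality with $\nabla_{z,y}\phi$, for complex $y$ near the box and without any condition on $f$. The same argument applies.
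\end{proof}

\section{Failure of the Strong Interchange}

We prove Theorem \ref{t:bad}. Assume that $q:=a+b+1\le n$. For $w_{2,2}$, the boxes below are those singled out in \cite[Sect.~7.5, case ii]{II}.

\subsection{The boxes}
Put $Q_m=(m,q+1-m)$ and
\[ \cL=\{Q_1,\dots,Q_{a+1}\}\cup\{(i,j)\in\cP:i>b,\ j-i=a+1\}. \]
Put $x_p=Lz_p$ for $p\in\cL$, and $x_p=z_p$ otherwise. Let $z$ range over a compact set on which $z_p\ne0$ for $p\in\cL$. Then $c_p$ is a smooth function of $(z,L^{-2})$, and so is $\xi_p/L$ or $\xi_p$, according as $p\in\cL$ or not.

Let $\Delta_{ij}$ be the number of factors from $\cL$ in the product \eqref{e:D}, so that $D_{ij}\asymp L^{\Delta_{ij}}$. Then
\[ \Delta_{ij}=\begin{cases}\max\bigl(0,\min(i,a+1)-\max(0,q-j)\bigr)&\text{if }i\le b,\\ \min(a+1,j-i)&\text{if }i>b.\end{cases} \]
The first line counts the $Q_m$. For the second, a column $j'>b$ meets $\cL$ in a row $\le i$ exactly when $j'\le\min((j')^-+a,\,i+a+1)$, and then only once. This selects the first $a+1$ of the $j-i$ elements of $S(i,j)$, or all of them if there are fewer.

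In particular $\Delta_{in}=\min(i,a+1,n-i)$. This is concave in $i$, so each $y_i^*$ is smooth in $(z,L^{-1})$ up to $L^{-1}=0$. Also $\sum_i\Delta_{in}=(a+1)(n-a-1)$, since $n\ge2a+2$.

Next, $H_{ij}=L^{\nu_{ij}}\tilde H_{ij}(z,L^{-2})$, with $\tilde H_{ij}$ smooth and positive, where
\[ \nu_{ij}=\Delta_{ij}-\Delta_{i-1,j-1}=\begin{cases}
\min(2,\max(0,i+j-q))&\text{if }i\le a+1,\ j\le q,\\
1&\text{if }i\le a+1,\ j>q,\\
1&\text{if }a+1<i\le b,\ j\le q,\\
0&\text{otherwise.}\end{cases} \]

\subsection{The phase on these boxes}
The last sum in Lemma \ref{l:phase} is bounded, because $\nu\ge0$ everywhere and $\nu_{j^-,j+1}=0$ for $j=j^+$. A term in the first two sums is unbounded only if $\nu$ increases along the corresponding edge of $\cP$. By the table, these edges are the sides of the $a$ squares with vertices
\[ P_m=(m,q-m),\quad Q_m,\quad Q_{m+1},\quad T_m=(m+1,q+1-m)\qquad(1\le m\le a). \]
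Along each of them $\nu$ increases by exactly $1$.

At $L^{-1}=0$ we have $c_{Q_m}=\varepsilon_m:=-\sgn z_{Q_m}$. By \eqref{e:D},
\[ \frac{H_{P_m}H_{T_m}}{H_{Q_m}H_{Q_{m+1}}}=\frac{\xi_{T_m}}{\xi_{P_m}}. \]
Hence the four terms of each square factor, and
\begin{equation}\label{e:lead}
\phi=L\sum_{m=1}^a\zeta_m\zeta_m'+\phi_0(z,L^{-1}),
\end{equation}
where $\phi_0$ is smooth up to $L^{-1}=0$ and, with the $\tilde H$ evaluated there,
\[ \zeta_m=\frac{t_{q-m}\varepsilon_m\tilde H_{Q_m}-s_m\varepsilon_{m+1}\tilde H_{Q_{m+1}}}{\xi_{P_m}\tilde H_{P_m}},\qquad
\zeta'_m=z_{P_m}+\varepsilon_m\varepsilon_{m+1}z_{T_m}. \]

The values of $\Delta$ show that $H_{P_m}$ contains no factor from $\cL$, and that $H_{Q_m}$ contains only $\xi_{Q_m}$. So $\zeta_m$ is a linear form in $z_{Q_m}$ and $z_{Q_{m+1}}$. Its two coefficients are nowhere zero and depend only on the $z_p$ with $p\notin\cL$. Once the signs $\varepsilon_m$ are fixed, we may therefore use $(\zeta,\zeta')$ as coordinates in place of $z_{Q_1},\dots,z_{Q_a},z_{T_1},\dots,z_{T_a}$.

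The manifold $\Sigma=\{\zeta=\zeta'=0\}$ is not empty. Take $z_p=0$ for $p\notin\cL$, take $z_p=1$ for $p\in\cL\setminus\{Q_1,\dots,Q_a\}$, and solve for $z_{Q_a},\dots,z_{Q_1}$ in turn. Call this point $z^0$. We take $h_L(x)=h(z)$, where $h\ge0$ is a product of one-variable weights with $h(z^0)>0$.

\subsection{The asymptotic formula}
For $\lambda>0$ the spherical Jacquet integral converges absolutely, and conjugation gives
\[ W(y^*,\lambda\rho)=Z_\lambda|y^*|^{(1-\lambda)\rho}F_\lambda(y^*),\qquad F_\lambda(y^*)=\int_Ue\Bigl(-\sum y_i^*u_{i,i+1}\Bigr)dm_\lambda(u). \]
Here $Z_\lambda>0$, and $m_\lambda$ is the probability measure proportional to $D(u)^{-1-\lambda}du$, where $D(u)$ is the product $\prod D_{in}$ formed for $w_l$. We have $D(1)=1$ and $D(u)^2\ge1+u_{ij}^2$ for all $i<j$. So $m_\lambda$ concentrates at the identity as $\lambda\to\infty$, and it eventually has moments of any given order. Thus $F_\lambda\to1$ locally uniformly on $\R^{n-1}$, and $F_\lambda$ is of class $C^{a+1}$ for large $\lambda$.

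Since $\hat y^\rho=\prod D_{in}^{-1}$, formula \eqref{e:jac} gives
\[ \cK(h_L;y,t,\lambda\rho)=L^{\lambda(a+1)(n-a-1)}\int e(\phi)\,G(z,L^{-1})F_\lambda(y^*)h(z)\,dz, \]
with $G$ smooth and positive. By Fourier inversion, $L^a\int e(L\zeta\cdot\zeta')g\,d\zeta\,d\zeta'\to g(0,0)$, uniformly for $g$ bounded in $C^{a+1}$ with fixed compact support. So \eqref{e:lead} gives the asymptotic formula of part (1), with
\[ \kappa=\int_\Sigma\bigl(e(\phi_0)F_\lambda(y^*)\bigr)\big|_{L^{-1}=0}\;h\,d\varsigma \]
for a smooth positive measure $\varsigma$. Suppose that $\phi_0(\cdot,0)$ varies by at most $\frac14$ on the support of $h$, and that $\lambda$ is so large that $|F_\lambda-1|<\frac12$ there. Then the first factor takes values in an open half-plane through $0$, so $\kappa\ne0$.

For a given pair $(y,t)$, the condition on $\phi_0$ holds once the support of $h$ is small enough. Suppose instead that a dyadic partition is given, whose one-variable pieces with $C_p>1$ are dilates of one function. Choose its pieces that are positive at the point corresponding to $z^0$. They have the form $h(z)$ with $h$ independent of $L$. Now multiply all the $s_i$ and $t_j$ by a small positive constant. This preserves \eqref{e:comp} and $\Sigma$, and multiplies $\phi_0$ by the constant. So the condition holds for the resulting pair $(y,t)$.

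\subsection{Tempered parameters}
Fix $\lambda$ as above, and a ball in $\{\mu:\sum\mu_i=0\}$ containing $\lambda\rho$. The functions
\[ g_L(\mu)=\frac{\log|\cK(h_L;y,t,\mu)|}{\log L} \]
are plurisubharmonic. On the ball they are at most some $A_2$, by \eqref{e:W}. At $\lambda\rho$ they are bounded below, by part (1).

Suppose $g_L\to-\infty$ on a set of purely imaginary $\mu$ of positive measure in the ball. By Egorov's theorem, there are a subset of positive measure and a sequence $L_k$ with $g_{L_k}\le-2^k$ on that subset. The function $\sum2^{-k}(g_{L_k}-A_2)$ is plurisubharmonic, finite at $\lambda\rho$, and equal to $-\infty$ on the subset. This is impossible, since a pluripolar set meets a real form of the ambient space in a set of measure zero. This proves part (2) and completes the proof of Theorem \ref{t:bad}. \qed

\end{document}
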